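\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Separating sets: short proofs]
{Separating sets, the Brian\c con--Speder family and the metric
  tangent cone: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bi-Lipschitz, inner metric, separating set}

\begin{abstract}
  Short proofs are given of the theorems of Birbrair, Fernandes and
  Neumann on separating sets. Existence in weighted homogeneous
  surfaces is deduced from Lelong's inequality. Non-existence in the
  special fibre of the Brian\c con--Speder family is proved by lifting
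  four segments and a circle, with no conical model and no
  isoperimetric theorem. The criteria in terms of tangent cones are
  obtained by comparing the distances to two subcones.
\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to measure distance in a complex algebraic
germ $(X,0)\subset(\C^N,0)$. The ``outer metric'' uses straight
segments in $\C^N$, and the ``inner metric'' uses paths that stay in
$X$. For the inner metric a curve germ is always bi-Lipschitz
equivalent to a cone. Birbrair and Fernandes \cite{BF} found that a
normal surface germ need not be. Their obstruction was a
\emph{separating set}: a wall whose area is negligible at the origin,
but which has a definite proportion of the volume on each side.

The general theory of such sets is due to Birbrair, Fernandes and
Neumann \cite{BFN}. The introduction to that paper announces four
theorems, numbered 3.1, 4.1, 5.5 and 5.8 in the arXiv version, whose
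numbering we use. We give simpler proofs of all four, without assuming
any result of \cite{BFN}.

The first (Theorem \ref{th:weighted}) says that \emph{a weighted
  homogeneous surface in $\C^3$ with weights $w_1\ge w_2>w_3$ has a
  separating set whenever its section by $z=0$ is disconnected by
  removing the origin.} Our wall is essentially that of \cite{BFN}.
There the volume of its two sides is estimated by computing their
tangent cones, case by case, with arcs. Here one application of
Lelong's inequality suffices, and the singularity need not be isolated.

The second (Theorem \ref{th:bs}) concerns the family
$$X_t=\{(x,y,z)\in\C^3 ~|~ x^5+z^{15}+y^7z+txy^6=0\}$$
of Brian\c con and Speder \cite{BS}, which is topologically trivial
near $t=0$. It says that \emph{$X_t$ has a separating set exactly when
  $t\ne0$, so that the inner bi-Lipschitz type varies in the family.}
This is where the saving is greatest. The difficulty is to exclude
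walls in $X_0$ that are not semialgebraic. In \cite{BFN} a large part
of $X_0$ is shown to be metrically conical by estimating derivatives,
the volume of the rest is bounded by an estimate from tame geometry,
and cones over Lipschitz manifolds are treated by means of the
isoperimetric problem in a ball (a step credited to Kleiner in
\cite{BFN2}). None of these three steps is needed. We keep from
\cite{BFN} the fivefold projection $X_0\to\C^2$ and its monodromy, and
use Fubini's theorem to find a path that misses the projected wall.
Averaging over paths parallel to the axes is a familiar device from
proofs of the Poincar\'e inequality in a cube.

The other two results hold for any closed semialgebraic germ. Theorem
\ref{th:tc} says that \emph{a subcone of codimension at least two
  which separates the tangent cone gives rise to a separating set.}
Theorem \ref{th:mtc} says that \emph{a semialgebraic separating set
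  exists if and only if the metric tangent cone is separated by its
  L-loci of codimension at least two.} We replace the horn
neighborhoods of \cite{BFN}, with their choices of exponent and
constant, by a comparison of two distances. This is the ``conflict
set'' idea of \cite{BFN2}, applied to subcones. The converse uses the
same short-path argument as \cite[Proposition 5.7]{BFN}. We also
supply the passage from subcones to L-loci, which is left implicit
there.

Later work studies the inner metric by other means. Birbrair, Neumann
and Pichon \cite{BNP} classify normal surface germs using resolution
and polar curves, and Nagy and N\'emethi \cite{NN} exhibit a jump of
inner rates in a family of Brian\c con--Speder type. Birbrair,
Fernandes and Grandjean \cite{BFG} relate separating sets to their
fast contracting homology. We use none of these theories.

\section{Separating sets and densities}

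All germs are taken at the origin, $B_r$ is the closed ball of radius
$r$ about it, and $d$ is Euclidean distance. We regard Hausdorff
measure $\HH^k$ as an outer measure, so no set is assumed measurable.
Standard facts on the dimension, components and triangulation of
semialgebraic sets can be found in \cite{BCR}. We often use that
$\dim(\overline S\setminus S)<\dim S$ for nonempty semialgebraic $S$.

Call $E\subset\R^N$ \emph{$k$--thin} if $r^{-k}\HH^k(E\cap B_r)$ tends
to $0$ as $r\to0$, and \emph{$k$--fat} if its lower limit is positive.

\begin{definition}
  Let $X$ be a closed semialgebraic germ of dimension $n$. For subsets
  of $X$, \emph{thin} means $(n-1)$--thin and \emph{fat} means
  $n$--fat. A \emph{separating set} is a thin $(n-1)$--rectifiable set
  $Y\subset X$ containing $0$ such that $(X\cap B_\epsilon)\setminus Y$
  has at least two fat components for some small $\epsilon>0$.
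\end{definition}

Any semialgebraic set of dimension less than $n$ is
$(n-1)$--rectifiable. We assume $n\ge2$, since otherwise there are no
separating sets. In \cite{BFN} the link of $X$ is also assumed
connected, which we never need. A local variant of the definition,
mentioned there but left to the reader, is not considered here.

Volumes will be estimated through projections.

\begin{lemma}\label{le:proj}
  Let $S\subset\R^N$ be semialgebraic of dimension at most $k$. There
  is a constant $c$ such that every $E\subset S$ satisfies
  $$\HH^k(E)\le c\sum_\ell\HH^k(\ell(E))\,,$$
  where $\ell$ runs over the coordinate projections $\R^N\to\R^k$.
\end{lemma}
\begin{proof}
  Discarding a null set, we may assume that $S$ is a smooth
  $k$--manifold. Passing to Borel hulls of the sets $\ell(E)$, we may
  assume that $E$ is Borel. The squares of the Jacobians $J_\ell$ of
  the maps $\ell|_S$ add up to $1$, so $\sum J_\ell\ge1$. The area
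  formula gives
  $$\HH^k(E)\le\sum_\ell\int_EJ_\ell\,d\HH^k
  =\sum_\ell\int_{\ell(E)}\#\bigl(E\cap\ell^{-1}(u)\bigr)\,du\,.$$
  The infinite fibres of $\ell|_S$ lie over a set of dimension less
  than $k$, and the finite ones have bounded cardinality.
\end{proof}

The \emph{tangent cone} $TS$ of a semialgebraic set $S$ consists of
the limits of sequences $p_j/r_j$ with $p_j\in S$ and $r_j\to0^+$. It
is a closed semialgebraic cone, and
$$\dim TS\le\dim S,\qquad T\overline S=TS,\qquad
T(S\cup S')=TS\cup TS'\,.$$
If $v\in TS$ then $d(rv,S)=o(r)$, because the semialgebraic function
$d(rv,S)/r$ has a limit at $0$. The next fact is due to Kurdyka and
Raby \cite{KR}. We include a proof, since Lemma \ref{le:proj} makes it
short.

\begin{lemma}\label{le:density}
  Let $S$ be semialgebraic of dimension at most $k$. Then $S$ is
  $k$--thin if $\dim TS<k$, and $k$--fat if $\dim TS=k$.
\end{lemma}
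\begin{proof}
  Put $S_r=(r^{-1}S)\cap B_1$. For small $r$ it lies in any given
  neighborhood of $TS\cap B_1$. If $\dim TS<k$, each $\ell(TS\cap
  B_1)$ is a compact null set, so $\HH^k(\ell(S_r))\to0$. Lemma
  \ref{le:proj}, after scaling, gives $\HH^k(S_r)\to0$.

  If $\dim TS=k$, choose $\ell$ so that $D=\ell(TS\cap B_{1/2})$ has
  dimension $k$. The closure of $W=\{(r,u)~|~r>0,\ u\in\ell(S_r)\}$
  contains $\{0\}\times D$. The boundary $F$ of $W$ in
  $(0,\infty)\times\R^k$ has dimension at most $k$, so
  $\dim(\overline F\setminus F)<k$, and $(0,u)\notin\overline F$ for
  some $u\in D$. For small $\delta$ and a small ball $V$ about $u$,
  the connected set $(0,\delta)\times V$ meets $W$ and misses $F$, so
  it lies in $W$. Hence $\HH^k(S_r)\ge\HH^k(V)$ for $r<\delta$.
\end{proof}

By a \emph{splitting} of $X$ we mean an equality of germs $X=A_1\cup
A_2$, where the $A_i$ are closed and semialgebraic and
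$$\dim TA_1=\dim TA_2=n,\qquad \dim T(A_1\cap A_2)\le n-2\,.$$
By Lemma \ref{le:density}, the first condition says that both $A_i$
are fat.

\begin{lemma}\label{le:split}
  $X$ has a semialgebraic separating set if and only if it has a
  splitting. Given a splitting, the separating set can be chosen
  inside $A_1\cap A_2$.
\end{lemma}
\begin{proof}
  Intersect all sets with $B_\epsilon$. Given a splitting, let $Y$
  consist of $0$ and the boundary of $A_1$ in $X$. It has dimension
  less than $n$ and lies in $A_1\cap A_2$, so it is thin by Lemma
  \ref{le:density}. Each of $A_1\setminus A_2$ and $A_2\setminus A_1$
  has an $n$--dimensional tangent cone and finitely many components,
  so each has a fat component. These lie in different components of
  $X\setminus Y$.

  Conversely, let $Y$ be a semialgebraic separating set and $U$ a fat
  component of $X\setminus Y$. The sets $\overline U$ and
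  $\overline{X\setminus U}$ are fat and meet only within $\overline
  Y$. They form a splitting, since $\dim TY\le n-2$ by Lemma
  \ref{le:density}.
\end{proof}

A set is \emph{normally embedded} if its inner and outer metrics are
bi-Lipschitz equivalent. By Kurdyka's pancake theorem \cite{Ku} (see
also \cite{BM}), every compact semialgebraic set is a finite union of
compact normally embedded semialgebraic sets. As in \cite{BFN}, this
gives Lipschitz invariance.

\begin{proposition}\label{pr:inv}
  An inner bi-Lipschitz homeomorphism $h\colon(X,0)\to(X',0)$ of
  closed semialgebraic germs preserves thin sets and fat sets. If $h$
  is semialgebraic, it also preserves semialgebraic separating sets.
\end{proposition}
\begin{proof}
  Cover the two germs by pancakes $X_i$ and $X'_j$ containing $0$. On
  each of the finitely many sets $X_i\cap h^{-1}(X'_j)$, all of which
  contain $0$, the map $h$ is bi-Lipschitz for the outer metrics.
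  Summing over them, we find $K$ such that
  $$\HH^k(h(E)\cap B_r)\le K\,\HH^k(E\cap B_{Kr})$$
  for all $E\subset X$, $k\le n$ and small $r$. The same holds for
  $h^{-1}$, which proves the first claim. The second follows because a
  fat semialgebraic set has a fat component in every ball about $0$.
\end{proof}

\section{Separating sets in weighted homogeneous surfaces}

\begin{theorem}\label{th:weighted}
  Suppose the algebraic surface $X\subset\C^3$ is weighted
  homogeneous, the coordinates $x,y,z$ having positive integer weights
  $w_1\ge w_2>w_3$. If $(X\cap\{z=0\})\setminus\{0\}$ is disconnected,
  then $X$ has a semialgebraic separating set.
\end{theorem}

\begin{example}
  The curve $x^a+y^b=0$ has $\gcd(a,b)$ branches. So the surface
  $x^a+y^b+z^c=0$ has a separating set if $a\le b<c$ and
  $\gcd(a,b)>1$.
\end{example}

We use Lelong's inequality (\cite{Le}, \cite[\S15]{Ch}): if $V$ is a
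closed complex analytic subset of pure dimension $2$ in an open ball
of radius $r$, and $V$ contains the center, then
$\HH^4(V)\ge\pi^2r^4/2$.

\begin{proof}[Proof of Theorem \ref{th:weighted}]
  Write $s\cdot(x,y,z)=(s^{w_1}x,s^{w_2}y,s^{w_3}z)$ and $L=X\cap
  S^5$. The map $(s,p)\mapsto s\cdot p$ is a homeomorphism from
  $(0,\infty)\times L$ to $X\setminus\{0\}$, so $L\cap\{z=0\}$ is
  disconnected. Let $K$ be one of its components, and let $2\delta$ be
  the distance from $K$ to the union of the others. Then $X\cap B_1$
  is the union of the compact semialgebraic sets
  \begin{align*}
    A_1&=\{s\cdot p~|~0\le s\le1,\ p\in L,\ d(p,K)\le\delta\}\,,\\
    A_2&=\{s\cdot p~|~0\le s\le1,\ p\in L,\ d(p,K)\ge\delta\}\,.
  \end{align*}
  By Lemma \ref{le:split} it suffices to show that this is a
  splitting.

  On the compact set $\{p\in L~|~d(p,K)=\delta\}$ we have $|z|\ge c$
  for some $c>0$. So a point $s\cdot p$ of $A_1\cap A_2$ has $|z|\ge
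  cs^{w_3}$ and $|(x,y)|\le s^{w_2}$, whence
  \begin{equation}\label{eq:horn}
    |(x,y)|\le(|z|/c)^{w_2/w_3}\quad\text{on }A_1\cap A_2\,.
  \end{equation}
  As $w_2>w_3$, the cone $T(A_1\cap A_2)$ lies in the $z$--axis, which
  has real dimension $2$.

  Each $A_i$ contains the orbit segment from $0$ to a point of
  $L\cap\{z=0\}$. For small $r$, let $q$ be the point of this segment
  with $|q|=2r$, and let $\Omega\subset B_{3r}$ be the open ball of
  radius $r$ about $q$. On $\Omega$ we have $|z|<r<|(x,y)|$, so by
  \eqref{eq:horn} it misses $A_1\cap A_2$ when $r$ is small. Thus
  $A_i\cap\Omega$ is open and closed in $X\cap\Omega$, and is
  therefore an analytic subset of $\Omega$ of pure dimension $2$.
  Lelong's inequality gives $\HH^4(A_i\cap B_{3r})\ge\pi^2r^4/2$, so
  $A_i$ is fat.
\end{proof}

\section{The Brian\c con--Speder family}

Recall that $X_t$ is the surface $x^5+z^{15}+y^7z+txy^6=0$. Its
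weights are $(3,2,1)$.

\begin{theorem}\label{th:bs}
  The germ $(X_t,0)$ has a separating set if and only if $t\ne0$. For
  $t\ne0$ it is not inner bi-Lipschitz homeomorphic to $(X_0,0)$.
\end{theorem}
\begin{proof}
  The section of $X_t$ by $z=0$ is the curve $x(x^4+ty^6)=0$. If
  $t\ne0$ the two factors vanish together only at the origin, and
  Theorem \ref{th:weighted} provides a separating set. For $t=0$ we
  prove the following, in which the three sets are arbitrary.

\begin{lemma}\label{le:path}
  Let $Y\subset X_0$ be thin and let $A_1,A_2\subset X_0$ be fat. For
  all small $r$ there is a path from $A_1$ to $A_2$ in $(X_0\cap
  B_{3r})\setminus Y$.
\end{lemma}
\begin{proof}
  Let $P(x,y,z)=(y,z)$, and write the equation of $X_0$ as
  $$x^5=g(y,z),\qquad g(y,z)=-z(y^7+z^{14})\,.$$
  Over the ball $|(y,z)|\le2r$ we have $x=O(r^{8/5})$, so this part of
  $X_0$ lies in $B_{3r}$. Put
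  $$Z=P(Y\cap B_{3r}),\qquad E_i=P(A_i\cap B_r)\,.$$
  Projection does not increase Hausdorff measure, so
  $\HH^3(Z)=o(r^3)$. Every real coordinate projection $\R^6\to\R^4$
  other than $P$ retains $\operatorname{Re}x$ or $\operatorname{Im}x$,
  so it maps $X_0\cap B_r$ to a set of measure $O(r^{3+8/5})=o(r^4)$.
  Since $A_i$ is fat, Lemma \ref{le:proj} gives $\HH^4(E_i)\ge cr^4$,
  with $c>0$ independent of $r$.

  Both $E_i$ lie in the cube $Q=[-r,r]^4\subset\R^4=\C^2$. Given
  $(a,b)\in Q\times Q$, join $a$ to $b$ by four segments, changing the
  real coordinates one at a time in order. Writing $b=(y,z)$, attach
  at $b$ the circle $\theta\mapsto(y,e^{i\theta}z)$. The segments and
  the circle lie in the ball of radius $2r$. We discard three kinds of
  pairs $(a,b)$.
  \begin{itemize}
  \item \emph{One of the segments meets $Z$.} Three coordinates are
    constant along a given segment, and they are three of the eight
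    coordinates of $(a,b)$. This triple must lie in the corresponding
    projection of $Z$ to $\R^3$. So these pairs have measure at most
    $4(2r)^5\HH^3(Z)$.
  \item \emph{The circle meets $Z$.} Then $(y,|z|)$ lies in the image
    of $Z$ under the $1$--Lipschitz map $(y,z)\mapsto(y,|z|)\in\R^3$.
    By polar coordinates in $z$, these pairs have measure at most
    $(2r)^4\cdot4\pi r\,\HH^3(Z)$.
  \item \emph{Either $z=0$ or $|y|\le|z|^2$.} These pairs have measure
    $O(r^{10})$.
  \end{itemize}
  The total discarded measure is $o(r^8)$, while $E_1\times E_2$ has
  measure at least $c^2r^8$. So for small $r$ some pair $(a,b)\in
  E_1\times E_2$ remains.

  Lift its four segments to $X_0$, starting at a point of $A_1$ over
  $a$. To do so, choose a continuous fifth root of $g$ on each
  parameter interval where $g\ne0$, and put $x=0$ elsewhere. Then
  continue the lift around the circle. There $0<|z^{14}|<|y^7|$, so
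  $g$ has winding number $1$, and each turn multiplies $x$ by $e^{2\pi
    i/5}$. The lift therefore visits all five points over $b$, and one
  of them is in $A_2$. It stays in $B_{3r}$, and it misses $Y$ because
  its projection misses $Z$.
\end{proof}

The lemma shows at once that $X_0$ has no separating set. Finally,
suppose $h\colon(X_t,0)\to(X_0,0)$ is an inner bi-Lipschitz
homeomorphism with $t\ne0$. Take a separating set $Y$ of $X_t$ and two
fat components of $(X_t\cap B_\epsilon)\setminus Y$. By Proposition
\ref{pr:inv} the lemma applies to their images under $h$. For small
$r$ the preimage of the resulting path joins the two components within
$(X_t\cap B_\epsilon)\setminus Y$, a contradiction.
\end{proof}

\begin{remark}
  To cover every $t\ne0$ one needs Theorem \ref{th:weighted} for
  non-isolated singularities. Indeed, $X_t$ is singular at
  $(-7y/(6t),y,1)$ when $y^7=-15$ and $6^4t^5y^2=-5\cdot7^4$.
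\end{remark}

\section{Tangent cones and separating sets}

Let $X$ again be a closed semialgebraic germ of dimension $n$, and let
$C$ be a closed semialgebraic cone of dimension at most $n$. A
semialgebraic set $N$ \emph{separates} $C$ if $C\setminus N$ has at
least two components of dimension $n$. A \emph{separating subcone} is
a closed semialgebraic subcone of dimension at most $n-2$ that
separates $C$.

\begin{remark}
  The condition on the dimension of the components is automatic if $C$
  has pure dimension $n$, as does the tangent cone of a
  pure-dimensional complex germ. In \cite{BFN} it is not written into
  the definition, but it is used in the proof of Theorem 5.5. It
  cannot be omitted: attaching a quarter-plane to $\R^3\subset\R^4$
  along one edge gives a cone which is disconnected by that edge but
  has no splitting.
\end{remark}

\begin{theorem}\label{th:tc}
  If $N$ is a separating subcone of $TX$, then $X$ has a semialgebraic
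  separating set $Y$ with $TY\subset N$.
\end{theorem}
\begin{proof}
  Let $U$ be an $n$--dimensional component of $TX\setminus N$. Then
  $C_1=\overline U$ and $C_2=\overline{TX\setminus U}$ are
  $n$--dimensional cones which cover $TX$ and meet only within $N$.
  Put
  $$A_1=\{p\in X~|~d(p,C_1)\le d(p,C_2)\},\quad
  A_2=\{p\in X~|~d(p,C_2)\le d(p,C_1)\}\,.$$
  Both distances are continuous and homogeneous, so the inequality
  defining $A_i$ also holds on $TA_i$. One of the distances vanishes
  at each point of $TX$, so $TA_i\subset C_i$. Hence $T(A_1\cap
  A_2)\subset N$. Since $TA_1\cup TA_2=TX$, we also get $TA_i\supset
  C_i\setminus N$. Thus $A_1\cup A_2$ is a splitting, and Lemma
  \ref{le:split} applies.
\end{proof}

\begin{proposition}\label{pr:converse}
  If $X$ is normally embedded and $A_1\cup A_2$ is a splitting of $X$,
  then $N=T(A_1\cap A_2)$ is a separating subcone of $TX$.
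\end{proposition}
\begin{proof}
  Let $v\in TA_1\cap TA_2$. There are points of $A_1$ and $A_2$ within
  $o(r)$ of $rv$. They are joined in $X$ by a path of length $o(r)$,
  and this path meets $A_1\cap A_2$. So $v\in N$. Therefore
  $TX\setminus N$ is the disjoint union of the two relatively closed
  $n$--dimensional sets $TA_i\setminus N$.
\end{proof}

The \emph{metric tangent cone} $\mathcal TX$ is the pointed
Gromov--Hausdorff limit, as $r\to0$, of $X$ with its inner metric
divided by $r$. As in \cite{BFN}, it is regarded as a semialgebraic
cone by means of two theorems. By Birbrair and Mostowski \cite{BM}, a
compact connected representative of $X$ is semialgebraically and inner
bi-Lipschitz homeomorphic to a normally embedded semialgebraic set
$\widetilde X$. We place its base point at $0$. By Bernig and Lytchak
\cite[Section 5]{BL}, $\mathcal TX$ is bi-Lipschitz homeomorphic to
$T\widetilde X$, and we identify the two.

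An \emph{L-stratification} of a set is a finite partition into
Lipschitz manifolds such that any point of a stratum can be carried to
any other by a bi-Lipschitz homeomorphism of neighborhoods which
preserves the strata. A semialgebraic set has a canonical one, which
is semialgebraic and which all others refine \cite{BB}. Its strata of
dimension $k$ make up the $k$--dimensional \emph{L-locus}.

\begin{theorem}\label{th:mtc}
  For a closed semialgebraic germ $X$ of dimension $n$ the following
  are equivalent:
  \begin{enumerate}
  \item $X$ has a semialgebraic separating set;
  \item $\mathcal TX$ has a separating subcone;
  \item $\mathcal TX$ is separated by the union $\Sigma$ of its L-loci
    of dimension at most $n-2$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Proposition \ref{pr:inv} we may assume $X=\widetilde X$. Then (1)
  implies (2) by Lemma \ref{le:split} and Proposition
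  \ref{pr:converse}, and (2) implies (1) by Theorem \ref{th:tc}. Being
  canonical, $\Sigma$ is invariant under dilations of $C=\mathcal TX$.
  So if (3) holds, $\overline\Sigma$ is a separating subcone.

  Suppose finally that $N$ is a separating subcone. Let $C^*$ be the
  set of points of $C\setminus\Sigma$ at which $C$ has local dimension
  $n$. We claim that each $p\in C^*$ has an open neighborhood $W$ in
  $C$ in which $W\setminus N$ is connected and dense. Triangulate $C$.
  The stratum of $p$ has dimension at least $n-1$, so it contains a
  point outside the $(n-2)$--skeleton. Hence $p$, like that point, has
  a neighborhood $W$ homeomorphic to one or more half-spaces of $\R^n$
  glued along their boundary $\R^{n-1}$. A closed set of topological
  dimension at most $n-2$ has connected dense complement in each open
  half-space \cite[Theorem IV 4]{HW}, and cannot contain $\R^{n-1}$.
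  This proves the claim.

  Let $U$ and $U'$ be distinct $n$--dimensional components of
  $C\setminus N$. The $n$--dimensional set $G=C^*\cap\overline U$ is
  closed in $C\setminus\Sigma$. It is also open there: if $p\in G$,
  then $W\setminus N$ meets $U$ and so lies in $U$, whence
  $W\setminus\Sigma\subset G$. Its complement contains the
  $n$--dimensional set $U'\setminus\Sigma$. So $\Sigma$ separates $C$.
\end{proof}

\end{document}
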